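\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ox}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
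\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{Homogeneous spaces and isotropy actions at torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group. The general theorems on the cohomology of a homogeneous space $G/K$ assume that the cohomology of $BG$ is polynomial. We remove this assumption. For every $G$, we express the integral cohomology groups of its quotients by tori, acting on one side or on both, in terms of Schubert calculus. For every connected subgroup $K$ without $p$-torsion, we obtain a Cartan algebra computing the mod $p$ Betti numbers of $G/K$, in which Kac's generalized invariants replace the invariants of the Weyl group. For the same pairs we determine when the isotropy action of $K$ on $G/K$ is equivariantly formal. This extends the rational theory of Carlson and Fok to every characteristic, the torsion primes of $G$ included.
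\end{abstract}

\section{Introduction}

An action of a compact Lie group is \emph{equivariantly formal} over a field $k$ if every cohomology class with coefficients in $k$ has an equivariant extension~\cite{GKM}. Under this hypothesis equivariant cohomology is a free module and can be studied through fixed points. A basic test case is the \emph{isotropy action} of a closed connected subgroup $K$ of a compact connected Lie group $G$ on $G/K$. When this action is equivariantly formal over $k$, we call the pair $(G,K)$ \emph{$k$-isotropy-formal}.

Throughout, $S\le T$ are maximal tori of $K$ and $G$, the characteristic of $k$ is $p\ge0$, and $H_G$ denotes $H^*(BG;k)$. For $k=\Q$, Carlson and Fok, building on work of Shiga and Takahashi, proved the following.

\begin{theorem}[{\cite[Thms.~A, B, 1.4, \S3.3, \S7.2]{CF}}]\label{thm:CF}
Let $k=\Q$. The following are equivalent.
\begin{enumerate}
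\item The pair $(G,K)$ is isotropy-formal.
\item The space $G/K$ is formal and $H_G\to H_S^{N_G(S)}$ is onto.
\item The kernel of $H_G\to H_K$ contains $\rk G-\rk K$ members of a set of polynomial generators.
\item The image of $H_G\to H_K$ is regular at its augmentation ideal.
\end{enumerate}
\end{theorem}

The other literature on the question~\cite{Shiga,Goe,GN,Car,CH,Fok} also works in characteristic zero. Its starting point is Cartan's model for $G/K$~\cite{Cartan}. The extension of that model to other coefficients is due to Borel, Baum, Gugenheim and May, Husemoller, Moore and Stasheff, Munkholm, and Wolf. Recall that $p$ is a \emph{torsion prime} of $G$ if $H^*(G;\Z)$ has $p$-torsion.

\begin{theorem}[{\cite{Borel53,Baum,GM,HMS,Mun,Wolf}}]\label{thm:classical}
If $p$ is a torsion prime of neither $G$ nor $K$, then $H^*(G/K;k)\cong\Tor_{H_G}(k,H_K)$ as graded vector spaces.
\end{theorem}

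Franz~\cite{Franz21} made this isomorphism multiplicative for $p\ne2$, and Carlson~\cite{CarBi} extended that result to biquotients. All these theorems, and their variants for $p=2$, require $H_G$ to be polynomial. Thus none of them applies integrally to an exceptional group, or to $E_8$ at the primes $2$, $3$ and $5$. At torsion primes, the closest general result known to us concerns the trivial subgroup. Let $I$ be the kernel of the characteristic map $H_T\to H^*(G/T;k)$, and put
\[
\Ch(G)=H^*(G/T;k)\ox_{H_T}k,\qquad \gamma(G)=\dim\Ch(G).
\]

\begin{theorem}[Kac~\cite{Kac}]\label{thm:Kac}
The ideal $I$ is generated by a regular sequence of homogeneous elements $\theta_1,\dots,\theta_r$, where $r=\rk G$, and $H^*(G/T;k)$ is free over $H_T/I$. The Serre spectral sequence of $G\to G/T$ over $k$ degenerates at $E_3$.
\end{theorem}

The $\theta_i$ are called \emph{generalized invariants}, and we write $2d_i$ for their cohomological degrees. Kac tabulated the $d_i$ and $\Ch(G)$ for the simple groups. The integral cohomology of simply-connected $G$ was later obtained from the same spectral sequence by Duan and Zhao~\cite{DZ}, one type at a time.

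Our first main result has no hypothesis on $G$ and holds over $\Z$. Let $T\times T$ act on $G$ by $(s,t)\cdot g=sgt^{-1}$.

\begin{thmx}\label{thm:A}
Let $G$ be any compact connected Lie group. For all subtori $U\le T\times T$ and $S\le T$ there are isomorphisms of graded abelian groups
\begin{align*}
H^*_U(G;\Z)&\cong\Tor_{H^*(BT\times BT;\Z)}\big(H^*(BU;\Z),\,H^*_T(G/T;\Z)\big),\\
H^*(G/S;\Z)&\cong\Tor_{H^*(BT;\Z)}\big(H^*(BS;\Z),\,H^*(G/T;\Z)\big).
\end{align*}
More generally, let $L$ be the centralizer of a subtorus of $T$, and let $Y$ be a principal torus bundle over $G/L$ or over its homotopy quotient by a subtorus of $T$. Then the Serre spectral sequence of $Y$ degenerates at $E_3$, over $\Z$ and over every field, and $H^*(Y;\Z)\cong E_3$ as graded groups.
\end{thmx}

The right-hand sides are computable from the root datum. The theorem determines the $p$-local cohomology groups of every homogeneous space or biquotient of $G$ by a connected group without $p$-torsion. It also determines the integral cohomology groups of every simply-connected compact homogeneous complex manifold (Corollary~\ref{cor:spaces}). Over a field the answer has the form of Cartan's.

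\begin{thmx}\label{thm:B}
Suppose $p$ is not a torsion prime of $K$, and let $G$ be arbitrary. Then the ideal $IH_S$ is generated by elements $\eta_1,\dots,\eta_r\in H_K$, possibly zero, of degrees $2d_1,\dots,2d_r$. For any such elements there is an isomorphism of graded vector spaces
\[
H^*(G/K;k)\cong\Ch(G)\ox H\big(H_K\ox\Lambda[z_1,\dots,z_r],d\big),\qquad |z_i|=2d_i-1,\quad dz_i=\eta_i.
\]
\end{thmx}

We call $(H_K\ox\Lambda[z_1,\dots,z_r],d)$ the \emph{Cartan algebra} of the pair. Away from the torsion primes of $G$ one has $\Ch(G)=k$, and Theorem~\ref{thm:B} reduces to Theorem~\ref{thm:classical}.

These models let us settle isotropy-formality in the same generality. Let $E\le S$ be the subgroup of solutions of $x^p=1$; thus $E=S$ if $p=0$. Let $Z\ge T$ be the identity component of $Z_G(E)$, and set
\[
b(G,S)=\dim\big(H^*(G/T;k)\ox_{H_T}H_S\big)=\gamma(G)\cdot\dim(H_S/IH_S).
\]

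\begin{thmx}\label{thm:C}
Suppose $p$ is not a torsion prime of $K$, and let $G$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(1)] The pair $(G,K)$ is $k$-isotropy-formal.
\item[(2)] The ring $H_S\ox_{H_T}H^*_T(G/T;k)\ox_{H_T}H_S$ is free over $H_S$.
\item[(3)] The $\theta_i$ can be chosen so that $\rk G-\rk K$ of them lie in the kernel of the characteristic map $H_T\to H_S^*(G/T;k)$.
\item[(4)] $b(G,S)=|\pi_0N_G(E)|\cdot b(Z,S)$.
\end{enumerate}
If $p$ is not a torsion prime of $G$ either, they are also equivalent to
\begin{enumerate}
\item[(5)] The image of $H_G\to H_K$ is a polynomial ring.
\end{enumerate}
\end{thmx}

For $p=0$, conditions (3) and (5) recover the last two conditions of Theorem~\ref{thm:CF}. The other conclusions of Carlson and Fok have counterparts too: isotropy-formality forces the Cartan algebra to be formal and $N_G(E)$ to act as a pseudoreflection group (\S\ref{sec:cons}). The answers themselves vary with $p$. Neither rational nor mod $p$ isotropy-formality implies the other, and the classical sufficient conditions can fail at torsion primes.

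One principle lies behind all three theorems. The ring $H_G$ behaves badly at a torsion prime, but the flag manifold has no torsion at all. So we work with $BT\times_{BG}BT$ in place of $BG$. Topologically, this space is dominated by a tower of projective lines, to which the classical theory applies. Algebraically, its cohomology is a finite flat groupoid, which suffices for the descent arguments usually made over $H_G$.

There are two limitations. In general we determine the cup product only up to a filtration. We also keep the torsion hypothesis on $K$, except in Corollary~\ref{cor:spaces}(2). It cannot simply be dropped from Theorem~\ref{thm:B}, as the case $K=G$ shows.

Section~\ref{sec:back} collects the results we quote. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} respectively. Section~\ref{sec:ex} gives examples.

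\section{Definitions and background}\label{sec:back}

We may and do take $k$ to be $\Q$ or $\F_p$. Cohomology has coefficients in $k$ unless others are displayed, and $P(-)$ denotes a Poincar\'e series. We write $W$ for the Weyl group of $G$ and $c=\rk G-\dim S$. The augmentation ideal of $H_T$ is $\fm$. The kernel $\fp$ of $H_T\to H_S$ is generated by the classes $y_1,\dots,y_c$ of a basis of the characters of $T/S$.

\subsection{Equivariant formality and previous work}

We write $X_\Gamma$ for the homotopy quotient of a $\Gamma$-space. Using the model $B\Gamma=EG/\Gamma$ for subgroups of $G$, we have $(G/K)_\Gamma=B\Gamma\times_{BG}BK$. By the Serre spectral sequence, an action of a connected group $\Gamma$ on a compact manifold $X$ is equivariantly formal if and only if
\begin{equation}\label{eq:P}
P(X_\Gamma)=P(B\Gamma)\,P(X).
\end{equation}
The flag manifolds $G/L$ have cells only in even dimensions.

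\begin{theorem}[Borel~\cite{Borel53,Borel61}]\label{thm:Borel}
The characteristic $p$ is not a torsion prime of $K$ if and only if $H_S\to H^*(K/S)$ is onto. In that case $H_K$ is a polynomial subring of $H_S$, over which $H_S$ is free.
\end{theorem}

In that case the Leray--Hirsch theorem applies to every pullback of $BS\to BK$. This gives the usual reduction to tori, which for $p=0$ is due to Carlson~\cite{Car}.

\begin{lemma}\label{lem:torus}
If $p$ is not a torsion prime of $K$, then $(G,K)$ is $k$-isotropy-formal if and only if $(G,S)$ is.
\end{lemma}
\begin{proof}
Replacing $K$ by $S$ multiplies each of $P(BK)$ and $P(G/K)$ by $P(K/S)$, and multiplies $P(BK\times_{BG}BK)$ by $P(K/S)^2$. Now use \eqref{eq:P}.
\end{proof}

We need the following case of Munkholm's collapse theorem.

\begin{theorem}[Munkholm~\cite{Mun}]\label{thm:Mun}
Let $X_1\to X_0\leftarrow X_2$ be maps between classifying spaces of finite products of unitary groups. The integral cohomology of the homotopy pullback is isomorphic, as a graded group, to $\Tor_{H^*(X_0;\Z)}\big(H^*(X_1;\Z),H^*(X_2;\Z)\big)$.
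\end{theorem}

We also use the localization theorem~\cite[\S III.3]{tD}, in this form: for a compact $S$-manifold $X$, the map $H_S^*(X)\to H_S^*(X^E)$ becomes an isomorphism over the fraction field of $H_S$. Its hypothesis holds because an isotropy group not containing $E$ is killed by a character that is nontrivial on $E$, and such a character is nonzero in $H_S$.

\subsection{Algebraic notions}

Algebras here are connected graded and finitely generated, and modules are graded and finitely generated.

\begin{lemma}\label{lem:minimal}
Let $C$ be a bounded complex of free $H_S$-modules and $\bar C=C\ox_{H_S}k$. Then $H(C)\to H(\bar C)$ is onto if and only if $P(H(C))=P(H_S)P(H(\bar C))$. In that case each homology module of $C$ is free, and $H(C)\ox_{H_S}k=H(\bar C)$.
\end{lemma}
\begin{proof}
After splitting off a contractible summand we may assume $\bar C$ has zero differential. Each of the two conditions then says that $C$ has zero differential; for the first, use Nakayama's lemma.
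\end{proof}

\begin{theorem}[Ferrand, Vasconcelos {\cite[Thm.~2.2.8]{BH}}]\label{thm:FV}
Let $\fa$ be a proper homogeneous ideal of finite projective dimension in a commutative algebra $R$. If $\fa/\fa^2$ is free over $R/\fa$, then $\fa$ is generated by a regular sequence.
\end{theorem}

\begin{theorem}[Hartshorne~\cite{Hart}]\label{thm:Hart}
Let $B$ be a Cohen--Macaulay algebra of dimension $n$. All irreducible components of $\Spec B$ have dimension $n$. Any two are joined by a chain of components in which consecutive members meet in dimension at least $n-1$.
\end{theorem}

\section{Torus bundles over flag manifolds}\label{sec:A}

In this section we prove Theorem~\ref{thm:A}. We first isolate the property to be proved, then show that it descends along maps of degree one and holds for towers of projective lines.

\subsection{Construction of the model}

Let $X$ be a simply-connected space whose integral cohomology is free and finitely generated in each degree. Let $Y\to X$ be a principal torus bundle with Chern classes $x_1,\dots,x_l$. The $E_2$ page of its Serre spectral sequence is the Koszul complex
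\[
\K(Y)=H^*(X;\Z)\ox\Lambda[u_1,\dots,u_l],\qquad |u_j|=1,\quad du_j=x_j,
\]
tensored with the coefficient ring.

\begin{lemma}\label{lem:count}
The following are equivalent.
\begin{enumerate}
\item[(a)] $H^*(Y;\Z)\cong H(\K(Y))$ as graded groups.
\item[(b)] For every $m\ge2$, the spectral sequence with coefficients in $\Z/m$ degenerates at $E_3$.
\end{enumerate}
They imply degeneration at $E_3$ over $\Z$ and over every field.
\end{lemma}
\begin{proof}
Condition (b) says that the finite groups $H^n(Y;\Z/m)$ and $H^n(\K(Y)/m)$ have equal orders for all $n$ and $m$. Let $C$ be a complex of torsion-free groups with finitely generated cohomology in each degree. The universal coefficient theorem gives, for each prime $q$,
\[
\log_q|H^n(C/q^e)|=e\,\beta_n+\tau_n(e)+\tau_{n+1}(e).
\]
Here $\beta_n$ is the rank of $H^n(C)$, and $\tau_n(e)=\sum\min(e,a)$, summed over the cyclic summands $\Z/q^a$ of $H^n(C)$. So (a) implies (b). Conversely, the left side determines $\beta_n$, on letting $e$ grow. It then determines the functions $\tau_n$ by induction, since $\tau_0=0$ for both of our complexes. These data determine the groups, so (b) implies (a).

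Over a field, degeneration follows from (a) by counting dimensions. Over $\Z$, suppose $d_i$ is the first nonzero differential with $i\ge3$, and $d_ia\neq0$. Choose $m\ge2$ with $d_ia\notin mH(\K(Y))$. As $H(\K(Y))/m$ injects into $H(\K(Y)/m)$, the differential $d_i$ is nonzero mod $m$, contrary to (b).
\end{proof}

\begin{definition}
A space $X$ as above is \emph{tame} if every principal torus bundle over $X$ satisfies the conditions of Lemma~\ref{lem:count}.
\end{definition}

\begin{lemma}\label{lem:descent}
Let $f\colon X'\to X$ be a map of such spaces. Suppose $f^*\colon H^*(X;\Z)\to H^*(X';\Z)$ has an $H^*(X;\Z)$-linear left inverse. If $X'$ is tame, so is $X$.
\end{lemma}
\begin{proof}
The left inverse extends to a retraction of complexes $\K(f^*Y)\to\K(Y)$. Hence, for coefficients in any $\Z/m$, the map of spectral sequences induced by $f$ is injective on $E_3$. The differentials $d_3,d_4,\dots$ vanish in its target, so by induction they vanish in its source.
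\end{proof}

A \emph{Bott tower over $BS$} is a space $X_n$ built from $X_0=BS$ by setting $X_i=\mathbb P(\xi_i\oplus\C)$, where $\xi_i$ is a complex line bundle over $X_{i-1}$. The torus $S$ may be trivial, and in that case the next lemma is closely related to Franz's theorem on toric varieties~\cite{Franz06}.

\begin{lemma}\label{lem:tower}
Every Bott tower over $BS$ is tame.
\end{lemma}
\begin{proof}
Put $\T_i=S\times(S^1)^i$, and let $t_i$ be the character given by the $i$th circle factor. We claim that there are characters $\chi_i$ of $\T_{i-1}$ such that
\[
X_n\simeq\big(\mathbb S(V_1)\times\dots\times\mathbb S(V_n)\big)_{\T_n},\qquad V_i=t_i\ox(\chi_i\oplus\C),
\]
where $\mathbb S(V_i)\cong S^3$ is the unit sphere. Suppose this holds for $X_{i-1}$. Then $X_{i-1}\to B\T_{i-1}$ has $2$-connected fiber, so $\xi_i$ comes from a character $\chi_i$. Since $\mathbb P(\chi_i\oplus\C)$ is the quotient of $\mathbb S(V_i)$ by the free action of the new circle, the claim holds for $X_i$.

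The Euler class $e_i=t_i(t_i+\chi_i)$ of $V_i$ is monic in $t_i$. So $e_1,\dots,e_n$ is a regular sequence in $H^*(B\T_n;\Z)$, with quotient $H^*(X_n;\Z)$.

Let $Y\to X_n$ be a principal $(S^1)^l$-bundle. Its Chern classes lift to $x_1,\dots,x_l\in H^2(B\T_n;\Z)$. Since $S^3=\U(2)/\U(1)$, the space $Y$ is the homotopy pullback of
\[
B\T_n\xrightarrow{\ (V_1,\dots,V_n,\,x_1,\dots,x_l)\ }B\U(2)^n\times B(S^1)^l\longleftarrow B\U(1)^n,
\]
where the right-hand map is trivial on the second factor. In cohomology that map is the quotient by the $n$ second Chern classes and the $l$ generators of $H^*(B(S^1)^l;\Z)$. By Theorem~\ref{thm:Mun}, $H^*(Y;\Z)$ is therefore the Koszul homology of $H^*(B\T_n;\Z)$ with respect to $e_1,\dots,e_n,x_1,\dots,x_l$. As the $e_i$ form a regular sequence, this is $H(\K(Y))$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

We apply Lemma~\ref{lem:descent} to a Bott--Samelson resolution. The splitting used here is familiar from the theory of Soergel bimodules. For a rational use of maps of nonzero degree in a similar spirit, see~\cite{MSZ}.

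\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose simple roots for which $L$ is a standard Levi subgroup. Let $s_{\alpha_1}\cdots s_{\alpha_n}$ be a reduced word for the shortest representative of the longest coset in $W/W_L$. Let $G_i\ge T$ be the connected subgroup with roots $\pm\alpha_i$, and put
\[
\Gamma_i=G_1\times_TG_2\times_T\dots\times_TG_i/T.
\]
Multiplication defines a $T$-equivariant map $f\colon\Gamma_n\to G/L$ between closed orientable manifolds of the same dimension. It has degree $\pm1$, being the birational Bott--Samelson resolution of the top Schubert variety~\cite{BS,Dem}. Choose orientations making the degree $1$.

As a $T$-space, $G_i/T$ is $\mathbb P(\C_{\alpha_i}\oplus\C)$. So $\Gamma_i\to\Gamma_{i-1}$ is the projectivization of the sum of a $T$-equivariant line bundle and a trivial one. For any subtorus $S\le T$, the space $(\Gamma_n)_S$ is thus a Bott tower over $BS$, and it is tame by Lemma~\ref{lem:tower}.

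The equivariant Gysin map $f_*\colon H_S^*(\Gamma_n;\Z)\to H_S^*(G/L;\Z)$ is $H_S^*(G/L;\Z)$-linear and sends $1$ to $\deg f=1$. It is therefore left inverse to $f^*$. By Lemma~\ref{lem:descent}, $(G/L)_S$ is tame. Together with Lemma~\ref{lem:count} this proves the last assertion of the theorem.

The map $G_U\to G_{T\times T}\simeq(G/T)_T$ is a principal bundle with group $(T\times T)/U$. Its Chern classes come from a basis of the characters of this quotient. They form a regular sequence in $H^*(BT\times BT;\Z)$ with quotient $H^*(BU;\Z)$, so $\K(G_U)$ computes the first Tor. The bundle $G/S\to G/T$ gives the second.
\end{proof}

\subsection{Consequences for other subgroups}

\begin{corollary}\label{cor:spaces}
\begin{enumerate}
\item[(1)] Let $U\le G\times G$ be closed and connected, with maximal torus $U_0\le T\times T$, and let $p$ be a prime which is not a torsion prime of $U$. Then
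\[
H^*_U(G;\Z_{(p)})\ox H^*(U/U_0;\Z)\cong H^*_{U_0}(G;\Z_{(p)}),
\]
and so Theorem~\ref{thm:A} determines the groups $H^n_U(G;\Z_{(p)})$.
\item[(2)] Let $L$ be the centralizer of a torus and $K$ any closed subgroup with $[L,L]\le K\le L$. Then $H^*(G/K;\Z)$ is additively the Koszul homology of $H^*(G/L;\Z)$ with respect to a basis of the characters of $L/K$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), Theorem~\ref{thm:Borel} and Nakayama's lemma show that $H^*(BU_0;\Z_{(p)})\to H^*(U/U_0;\Z_{(p)})$ is onto. So the Leray--Hirsch theorem applies to $G_{U_0}\to G_U$. Since $H^*(U/U_0;\Z)$ is free, with $\Z$ in degree zero, the groups $H^n_U(G;\Z_{(p)})$ are recovered by induction on $n$. In (2), the map $G/K\to G/L$ is a principal bundle for the torus $L/K$.
\end{proof}

In (2) the group $K$ may be disconnected and may have torsion. By Wang's theorem~\cite{Wang}, every simply-connected compact homogeneous complex manifold is of this form.

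\section{The Cartan algebra at a torsion prime}\label{sec:B}

\subsection{Invariant ideals}

Let $M=H^*(BT\times_{BG}BT)=H_T^*(G/T)$, and let $\lambda,\rho\colon H_T\to M$ be induced by the two projections. Exchanging the factors gives an automorphism of $M$ which interchanges $\lambda$ and $\rho$. Each of the two maps makes $M$ a free $H_T$-module of rank $|W|$. By the Leray--Hirsch theorem, for any space $X$ over $BT$,
\begin{equation}\label{eq:LH}
H^*(X\times_{BG}BT)=H^*(X)\ox_{H_T,\lambda}M.
\end{equation}
In particular $H^*(G/T)=M/\lambda(\fm)M$, and
\[
D:=H_S^*(G/T)=M/\lambda(\fp)M.
\]
We regard both rings as $H_T$-modules through $\rho$, which is the characteristic map. Let $J$ be the kernel of $\rho\colon H_T\to D$. Then $J\le I$, and $J=I$ when $S$ is trivial.

Restriction to the fixed point $wT$ gives $\epsilon_w\colon M\to H_T$, with $\epsilon_w\lambda=\mathrm{id}$ and $\epsilon_w\rho=w$. Applying $\epsilon_1$ shows that $J\le\fp$. For every $a\in M$ we have
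\begin{equation}\label{eq:CH}
\prod_{w\in W}\big(a-\lambda\epsilon_w(a)\big)=0.
\end{equation}
Indeed, with coefficients in $\Z$ or $\Q$, the localization theorem shows that multiplication by $a$ has characteristic polynomial $\prod_w(x-\epsilon_w(a))$. Apply the Cayley--Hamilton theorem and, if $p>0$, reduce mod $p$.

\begin{definition}
An ideal $\fa$ of $H_T$ is \emph{invariant} if $\lambda(\fa)M=\rho(\fa)M$. An $H_T$-module $Q$ is \emph{invariant} if $Q\ox_{H_T,\lambda}M\cong Q\ox_{H_T,\rho}M$ as $M$-modules.
\end{definition}

Sums and products of invariant ideals are invariant. Since $\lambda$ and $\rho$ are flat, so is the quotient $\fa/\fb$ of invariant ideals $\fb\le\fa$, and so are the annihilator and the Fitting ideals of an invariant module.

\begin{lemma}\label{lem:invariant}
The module $D$ and the ideal $J$ are invariant. Every invariant ideal contained in $\fp$ is contained in $J$.
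\end{lemma}
\begin{proof}
The cohomology of $BS\times_{BG}BT\times_{BG}BT$ is an $M$-module through the last two factors. By \eqref{eq:LH} it is $D\ox_{H_T,\lambda}M$. Reversing the roles of those two factors, it is also $D\ox_{H_T,\rho}M$. So $D$ is invariant, and so is its annihilator $J$. If $\fa\le\fp$ is invariant, then $\rho(\fa)\le\lambda(\fa)M\le\lambda(\fp)M$, which says that $\fa\le J$.
\end{proof}

The next lemma replaces descent from $H_T$ to $H_G$.

\begin{lemma}\label{lem:free}
Let $Q$ be an invariant module with $JQ=0$. If $Q/\fp Q$ is free over $H_S$, then $Q$ is free over $H_T/J$. In particular, every invariant module annihilated by $I$ is free over $H_T/I$.
\end{lemma}
\begin{proof}
Take a minimal presentation of $Q$ over $H_T$, with $m$ generators. The entries of its matrix generate the Fitting ideal $\mathrm{Fitt}_{m-1}(Q)$, which is invariant. The module $Q/\fp Q$ is free and also needs $m$ generators, so these entries lie in $\fp$. By Lemma~\ref{lem:invariant} they lie in $J$. Thus $Q=Q/JQ$ is free over $H_T/J$. The last statement is the case $S=1$.
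\end{proof}

Applied to $H^*(G/T)$ and to $I/I^2$, this lemma and Theorem~\ref{thm:FV} give back the first sentence of Theorem~\ref{thm:Kac}. The use of the conormal module, here and in \S\ref{sec:alg}, follows Kac. We record that
\begin{equation}\label{eq:Kac}
H^*(G/T)\cong H_T/I\ox\Ch(G)\quad\text{as graded $H_T$-modules.}
\end{equation}

\subsection{The proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The Koszul complex on $\theta_1,\dots,\theta_r$ resolves $H_T/I$. So Theorem~\ref{thm:A} and \eqref{eq:Kac} give
\begin{equation}\label{eq:torusCartan}
H^*(G/S)\cong\Ch(G)\ox H\big(H_S\ox\Lambda[z_1,\dots,z_r]\big),\qquad dz_i=\theta_i|_S.
\end{equation}
Degeneration also shows that the bottom row $H^*(G/T)/\fp H^*(G/T)$ of $E_3$ injects into $H^*(G/S)$. By \eqref{eq:Kac} this row is a nonzero free $H_S/IH_S$-module. Hence the kernel of $H_S\to H^*(G/S)$ is $IH_S$.

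By Theorem~\ref{thm:Borel}, $H^*(G/S)=H_S\ox_{H_K}H^*(G/K)$, and $H_S$ is free over $H_K$. It follows that $IH_S=I_KH_S$, where $I_K$ is the kernel of $H_K\to H^*(G/K)$. Moreover, minimal generators of $I_K$ are minimal generators of $IH_S$. Their degrees therefore occur among the $2d_i$, with multiplicity, and padding with zeros gives elements $\eta_1,\dots,\eta_r$ as required.

Now let the $\eta_i$ be any such elements. The $\eta_i$ and the $\theta_i|_S$ define two surjections from the same graded free module onto $IH_S$. Each is the sum of a minimal free cover and a zero map, so they differ by a graded automorphism. The Koszul complex in \eqref{eq:torusCartan} is thus isomorphic to $H_S\ox_{H_K}C$, where $C$ is the Cartan algebra. We conclude that
\[
P(G/K)P(K/S)=P(G/S)=P(\Ch(G))\,P(H(C))\,P(K/S),
\]
and we may cancel $P(K/S)$.
\end{proof}

\section{Isotropy-formality in every characteristic}\label{sec:C}

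In proving Theorem~\ref{thm:C} we may assume $K=S$, by Lemma~\ref{lem:torus}. The ring in condition (2) is
\[
B=D/\rho(\fp)D=M/\big(\lambda(\fp),\rho(\fp)\big).
\]
It is an $H_S$-module through $\lambda$ and through $\rho$. By symmetry it is free for one structure if and only if it is free for the other.

\subsection{The algebraic criteria}\label{sec:alg}

Consider the complexes
\[
\K_S=D\ox\Lambda[u_1,\dots,u_c],\qquad\bar\K=H^*(G/T)\ox\Lambda[u_1,\dots,u_c],\qquad du_j=\rho(y_j).
\]
The first is a complex of free $H_S$-modules through $\lambda$, and the second is its reduction modulo the augmentation ideal. They are the $E_2$ pages of the torus bundles $(G/S)_S\to(G/T)_S$ and $G/S\to G/T$. By Theorem~\ref{thm:A}, their homologies have the Poincar\'e series of the total spaces. So \eqref{eq:P} and Lemma~\ref{lem:minimal} give
\begin{equation}\label{eq:transfer}
(G,S)\text{ is $k$-isotropy-formal}\iff H(\K_S)\to H(\bar\K)\text{ is onto}.
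\end{equation}

\begin{proof}[Proof that (1), (2) and (3) are equivalent]
(1)$\Rightarrow$(2). The homology of $\K_S$ in exterior degree zero is $B$. It is free by \eqref{eq:transfer} and Lemma~\ref{lem:minimal}.

(2)$\Rightarrow$(3). Put $R=H_T/J$. By Lemmas~\ref{lem:invariant} and~\ref{lem:free}, $D$ is a finite free $R$-module. In particular $\dim R=\dim D=r-c$, in the sense of Krull dimension.

The ring $D$ is also free over the polynomial ring $H_S$, through $\lambda$. So the Koszul complex of $D$ on the generators of $H_S$ is a finite resolution of $H^*(G/T)$ by free $R$-modules. By \eqref{eq:Kac}, $H_T/I$ is a direct summand of $H^*(G/T)$. Hence the ideal $I/J$ of $R$ has finite projective dimension.

The conormal module of this ideal is $I/(I^2+J)$. It is invariant and annihilated by $I$, so it is free over $H_T/I$ by Lemma~\ref{lem:free}. By Theorem~\ref{thm:FV}, $I/J$ is generated by a regular sequence. The sequence has length $\dim R=r-c$, because $H_T/I$ is finite-dimensional. Therefore $I/(\fm I+J)$ has dimension $r-c$, while $I/\fm I$ has dimension $r$. So the image of $J$ in $I/\fm I$ has dimension $c$, which is (3).

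(3)$\Rightarrow$(1). Suppose $\theta_1,\dots,\theta_c\in J$. Since $J\le\fp$, we can write $\theta_i=\sum_jg_{ij}y_j$ for $i\le c$. Then
\[
\zeta_i=\sum_j\rho(g_{ij})u_j
\]
is a cycle of $\K_S$, because $d\zeta_i=\rho(\theta_i)=0$ in $D$.

Give $H_T\ox\Lambda[z_1,\dots,z_r,u_1,\dots,u_c]$ the differential $dz_i=\theta_i$, $du_j=y_j$. It maps by quasi-isomorphisms of algebras onto both $H_S\ox\Lambda[z]$ and $H_T/I\ox\Lambda[u]$. For $i\le c$, the cycle $z_i-\sum_jg_{ij}u_j$ goes to $z_i$ under the first map and to $-\zeta_i$ under the second.

In $H_S\ox\Lambda[z]$ we have $dz_i=0$ for $i\le c$. The other $r-c$ differentials generate $IH_S$, an ideal of finite codimension in a polynomial ring on $r-c$ variables. So they form a regular sequence, and the homology is $H_S/IH_S\ox\Lambda[z_1,\dots,z_c]$. Extending scalars along the free extension $H_T/I\to H^*(G/T)$ gives
\begin{equation}\label{eq:exterior}
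H(\bar\K)=\big(H^*(G/T)/\fp H^*(G/T)\big)\ox\Lambda[\zeta_1,\dots,\zeta_c].
\end{equation}
The classes $\zeta_i$ lift to $H(\K_S)$, and the first factor is a quotient of $B$. So $H(\K_S)\to H(\bar\K)$ is onto, and \eqref{eq:transfer} applies.
\end{proof}

\begin{proof}[Proof that (2) and (5) are equivalent]
Suppose $p$ is not a torsion prime of $G$. Then $M=H_T\ox_{H_G}H_T$, so $B=H_S\ox_AH_S$, where $A$ is the image of $H_G$ in $H_K\le H_S$. The ring $H_S$ is finite over $A$. If $A$ is polynomial, then $H_S$ is free over $A$, being Cohen--Macaulay, and so $B$ is free over $H_S$.

Conversely, suppose $B$ is free. The entries of a minimal presentation of $H_S$ over $A$ then vanish in $H_S$, and hence in $A$. So $H_S$ is free over $A$. It follows that $A$ has finite global dimension, and is therefore polynomial.
\end{proof}

\subsection{The numerical criterion}

The $H_S$-module $B$ is minimally generated by $b(G,S)$ elements, and it is free if and only if this number equals its rank. The next proposition therefore shows that (2) and (4) are equivalent, which completes the proof of Theorem~\ref{thm:C}.

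\begin{proposition}
The rank of $B$ over $H_S$ is $|\pi_0N_G(E)|\cdot b(Z,S)$.
\end{proposition}
\begin{proof}
Write $D_Z$, $B_Z$ and $\rho_Z$ for the objects attached to the pair $(Z,S)$.

We first show that $(Z,S)$ is isotropy-formal. The group $E$ is central in $Z$ and contained in $S$, so it acts trivially on $X=Z/S$. This settles the case $p=0$. For $p>0$, the torus bundle $X_E\to X_S$ has group $S/E$ and Chern classes divisible by $p$. So $P(X_E)=(1+t)^{\dim S}P(X_S)$. On the other hand,
\[
P(X_E)=P(BE)P(X)=(1+t)^{\dim S}P(BS)P(X),
\]
and \eqref{eq:P} follows. By the implication (1)$\Rightarrow$(2), $B_Z$ is free of rank $b(Z,S)$.

If $E$ fixes $gT$, then $gTg^{-1}$ is a maximal torus of $Z$, and so $g\in Z\cdot N_G(T)$. Thus $(G/T)^E$ is the disjoint union of the copies $ZwT/T$ of $Z/T$, for $w\in W_Z\backslash W$. On the copy indexed by $w$, the map $\rho$ restricts to $\rho_Z\circ w$. Let $F$ be the fraction field of $H_S$, acting through $\lambda$. The localization theorem gives
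\[
B\ox_{H_S}F\cong\prod_{w\in W_Z\backslash W}\big(D_Z/\rho_Z(w\fp)D_Z\big)\ox_{H_S}F.
\]
If $w\fp=\fp$, the factor indexed by $w$ has dimension $b(Z,S)$.

If $w\fp\ne\fp$, choose a linear form $y\in w\fp$ whose restriction to $H_S$ is nonzero. Since $W_Z$ fixes $E$ pointwise, all $W_Z$-translates of $y$ have the same restriction. By \eqref{eq:CH} for $Z$, the element $\rho_Z(y)-\lambda(y)$ is nilpotent in $D_Z$. So $\rho_Z(y)$ is a unit in $D_Z\ox_{H_S}F$, and the factor vanishes.

Finally, $w\fp=\fp$ if and only if $w$ normalizes $E$. The group $N_G(E)$ has identity component $Z$ and is contained in $Z\cdot N_G(T)$. So the cosets $W_Zw$ normalizing $E$ correspond bijectively to $\pi_0N_G(E)$.
\end{proof}

\subsection{Consequences of isotropy-formality}\label{sec:cons}

For $k=\Q$, the next statements correspond to Theorem~A of~\cite{CF} and to the results of its \S3.3.

\begin{corollary}
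Suppose $(G,K)$ is $k$-isotropy-formal and $p$ is not a torsion prime of $K$.
\begin{enumerate}
\item[(a)] The image of $H_K\to H^*(G/K)$ is a complete intersection, and the Cartan algebra is formal.
\item[(b)] The group $N_G(E)$ acts on the vector space $H^2(BS;k)$, which is dual to $E$ when $p>0$, as a group generated by pseudoreflections.
\item[(c)] If $p\neq2$, then $H_S^*(G/S)\cong B\ox\Lambda[\zeta_1,\dots,\zeta_c]$ as algebras, where $|\zeta_i|=2d_i-1$ and $\theta_1,\dots,\theta_c\in J$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By condition (3), $IH_S$ is generated by $r-c=\rk K$ elements. So is $I_K$, by the proof of Theorem~\ref{thm:B}, and these generators form a regular sequence. Taking the other $\eta_i$ to be zero, we obtain a quasi-isomorphism from the Cartan algebra to the tensor product of $H_K/I_K$ with an exterior algebra.

(b) By \eqref{eq:CH}, every prime of $M$ contains some $\ker\epsilon_w$. Hence $\Spec B$ is the union of the closed sets $C_w=\Spec H_T/(\fp+w\fp)$. The algebra $B$ is finite and free over $H_S$, so it is Cohen--Macaulay of dimension $\dim S$. Its irreducible components are therefore the $C_w$ with $w\fp=\fp$.

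The pair $(\lambda,\rho)$ maps such a $C_w$ isomorphically onto the graph of $w$ acting on $\Spec H_S$. If two of these components meet in codimension at most one, the corresponding linear maps agree on a subspace of codimension at most one. They are then equal or differ by a pseudoreflection. By Theorem~\ref{thm:Hart}, each $w$ normalizing $E$ acts as a product of pseudoreflections. These elements induce the whole action of $N_G(E)$.

(c) The map $B\ox\Lambda[\zeta_1,\dots,\zeta_c]\to H(\K_S)$ is a map of free $H_S$-modules. By \eqref{eq:exterior} and Lemma~\ref{lem:minimal} it is bijective modulo the augmentation ideal, so it is bijective. Its target is the $E_\infty$ page for $H_S^*(G/S)$, and $B$ is the bottom row, which is a subring of the abutment. Lift each $\zeta_i$ to a class of odd degree. The lifts square to zero because $p\neq2$. They define an algebra map which is an isomorphism on associated graded algebras, and hence an isomorphism.
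\end{proof}

Condition (2) involves $S$ only through $\fp$. For $p>0$ it therefore depends only on the subspace $E$ of the finite vector space of $p$-torsion points of $T$. So for given $G$ and $p$ there are only finitely many cases to decide.

\begin{corollary}
A pair $(G,K)$ is $\Q$-isotropy-formal if and only if it is $\F_p$-isotropy-formal for infinitely many $p$, and then it is so for all but finitely many $p$.
\end{corollary}
\begin{proof}
For large $p$, the roots trivial on $E$ are trivial on $S$, and the elements of $W$ normalizing $E$ normalize $S$. So $Z$ and $|\pi_0N_G(E)|$ are the same as in characteristic zero. The numbers $b(G,S)$ and $b(Z,S)$ are then the dimensions of the reductions of two fixed finitely generated abelian groups. Thus for large $p$ condition (4) is the same equation as for $\Q$.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

The first two examples compare characteristics. The last two concern torsion primes of $G$.

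\begin{example}
\emph{Isotropy-formality mod $p$ implies neither rational isotropy-formality nor rational formality.}

Let $S=\{\diag(z^l,z^m,z^n)\}\le\SU(3)$, where $l+m+n=0$ and $\gcd(l,m)=1$. The image of $H_G$ in $H_S=k[x]$ is generated by $(l^2+lm+m^2)x^2$ and $lmn\,x^3$. By condition (5), the pair is $k$-isotropy-formal if and only if $lmn(l^2+lm+m^2)=0$ in $k$. For the weights $(1,2,-3)$ this happens exactly when $p$ is $2$, $3$ or $7$. At $p=7$, the group $N_G(E)$ acts through a pseudoreflection of order three.

Next let $S\le\SU(2)^3$ be the two-dimensional torus with weights $x$, $y$ and $x+y$. The image of $H_G$ is generated by $x^2$, $y^2$ and $(x+y)^2$. It is polynomial for $p=2$. Over $\Q$ these classes generate the ideal $(x,y)^2$, which is not a complete intersection, so $G/S$ is not rationally formal.
\end{example}

\begin{example}
\emph{Rational isotropy-formality does not imply isotropy-formality mod $p$, even when $G$ has no torsion.}

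For $S=\{\diag(z,z,z^3)\}\le\mathrm{Sp}(3)$, the image of $H_G$ is generated by $11x^2$, $19x^4$ and $9x^6$. It is $k[x^2]$ unless $p=11$. For $p=11$ it is $k[x^4,x^6]$, which is not polynomial.
\end{example}

\begin{example}
\emph{At a torsion prime, surjectivity of $H^*(G)\to H^*(K)$ is not sufficient.} Over $\Q$ it is sufficient, by a result of Shiga~\cite{Shiga}.

Take $G=E_8$ and $p=5$. By Kac's tables, the $d_i$ are $2,6,8,12,14,18,20,24$, and $\Ch(G)=k[y]/(y^5)$ with $|y|=12$. Theorem~\ref{thm:B} shows that $P(G/K)$ is divisible by $1+t^{12}+t^{24}+t^{36}+t^{48}$ for every connected $K$ without $5$-torsion.

Let $K=\SU(2)$ be the subgroup of a root $\alpha$. It has Dynkin index one, so $H^*(G)\to H^*(K)$ is onto. The basic quadratic invariant takes the value $1$ on $\alpha^\vee$, so $IH_S=(x^2)$ and $b(G,S)=10$.

A root is trivial on $E$ only if it is orthogonal to $\alpha$. So $Z$ is the Levi subgroup of type $E_7$, which has no $5$-torsion. Its linear invariant $\alpha$ restricts to $2x\ne0$, so $b(Z,S)=1$. If $w\alpha^\vee\equiv a\alpha^\vee$ mod $5$, then comparing norms gives $a\equiv\pm1$, and hence $w\alpha^\vee=\pm\alpha^\vee$. Thus $|\pi_0N_G(E)|=2$. Since $10\ne2$, the pair is not $\F_5$-isotropy-formal.
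\end{example}

\begin{example}
\emph{The maximal torus of a symmetric pair need not be isotropy-formal at a torsion prime.} Over $\Q$ it always is~\cite{Goe,Car}.

Let $G=H\times H$ for a compact connected group $H$, let $S$ be the diagonal copy of a maximal torus $T_H$, and let $p$ be odd. By \eqref{eq:Kac},
\[
b(G,S)=\dim\big(H^*(H/T_H)\ox_{H_S}H^*(H/T_H)\big)=\gamma(H)\,|W_H|.
\]
No root of $H$ is trivial on the $p$-torsion of $T_H$, so $Z=T_H\times T_H$ and $b(Z,S)=1$. By Minkowski's lemma, $W_H$ acts faithfully on that $p$-torsion, so $|\pi_0N_G(E)|=|W_H|$. Condition (4) reads $\gamma(H)=1$. Hence $(G,S)$ is $\F_p$-isotropy-formal if and only if $p$ is not a torsion prime of $H$.
\end{example}

\end{document}
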